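\documentclass[12pt]{article}

\usepackage{amsthm,amsmath,amssymb,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{openproblem}[theorem]{Open Problem}
\newenvironment{definition}[1][Definition]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\end{trivlist}}

\newcommand{\Comp}[1]{\overline{#1}}
\newcommand{\Rev}[1]{\widetilde{#1}}
\newcommand{\Back}[1]{\widehat{#1}}
\newcommand{\Z}{\mathbb{Z}}

\title{A Linear-Time Algorithm\\ for Tiling the Plane\\ with a Polyomino and Its Half-Turn}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A \emph{half-turn tiling} is a tiling of the plane by translates of a shape and of its $180^\circ$ rotation, with no requirement of symmetry or periodicity.
We prove that there is an $O(n)$-time algorithm deciding whether a simply connected polyomino with $n$ edges has a half-turn tiling.
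The problem was not known to be decidable: earlier algorithms allow only translations, or look only for tilings with prescribed symmetry.
The proof shows that finitely many boundary criteria characterize the polyominoes with such a tiling, but does not produce the list.
\end{abstract}

\section{Introduction}

In 1966, Berger~\cite{Berger} proved that no algorithm decides whether a finite set of squares with colored edges tiles the plane, and Golomb~\cite{Golomb} carried the result over to polyominoes.
The number of shapes needed for undecidability later fell to five polyominoes~\cite{Ollinger} and to two polygons~\cite{Stade}.
In 2026 it fell further for disconnected polyominoes: Yang and Shen~\cite{YangShen} use two under translations, and Demaine and Langerman~\cite{DL} use one under translations and quarter-turns.
The latter paper names a single \emph{connected} polyomino as the main case left open.

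For one polyomino, algorithms have been found under two restrictions.
The first is to forbid rotations and reflections.
Wijshoff and van Leeuwen~\cite{WvL} gave a polynomial-time algorithm, Beauquier and Nivat~\cite{BN} characterized the tiles by a single factorization of the boundary, and Winslow~\cite{Winslow} recognized this factorization in linear time.
Translational tiling remains decidable for disconnected subsets of $\Z^2$~\cite{Bhattacharya,GT}.

The second restriction is to ask for an \emph{isohedral} tiling, one whose symmetries act transitively on the tiles.
Heesch and Kienzle~\cite{HK} described the tiles of such tilings by a finite list of boundary criteria, one of which is known as Conway's criterion~\cite{Schattschneider}.
Keating and Vince~\cite{KV} gave a polynomial-time algorithm for polyominoes, and Langerman and Winslow~\cite{LW} gave one running in $O(n\log^2 n)$ time.

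Such algorithms do not decide whether a shape tiles.
Once reflections or quarter-turns are allowed, some polyominoes tile but never isohedrally~\cite{Heesch,Rhoads}, and some polygons tile but never periodically~\cite{Hat}.
Langerman and Winslow point out that half-turns form the one remaining case, and ask whether a polyomino that tiles by translations and half-turns always does so isohedrally.
A positive answer would make their algorithm a decision procedure for this case.

We obtain a decision procedure without settling that question.
We show that the polyominoes that tile by translations and half-turns, in any manner, are characterized by finitely many boundary criteria, and that these can be tested in linear time.
To our knowledge, this is the first algorithm that allows a rotation and applies to all polyominoes and all of their tilings.

The result has two limitations.
The list of criteria comes from a compactness argument, so we prove that the algorithm exists without being able to write it down.
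Also, the problem with quarter-turns or reflections remains open.

\section{Definitions}
\label{sec:definitions}

We use the language of boundary words, as in~\cite{BN,LW}, but on the hexagonal grid.

\textbf{Polyomino, polyhex, and tiling.}
A \emph{polyomino} (\emph{polyhex}) is a finite union of cells of the square (hexagonal) grid that is homeomorphic to a closed disk.
In a \emph{half-turn tiling} of $P$, each tile is the image of $P$ under a specified translation or half-turn.
Two tiles are \emph{parallel} if these maps are of the same kind, and \emph{opposite} otherwise.
From here on, $P$ is a polyhex unless stated otherwise, and its copies are aligned with one grid.

\textbf{Letter and word.}
A \emph{letter} is one of the six edge directions, and its \emph{complement} is the opposite direction.
For a word $X$, we write $\Comp{X}$ for its letter-by-letter complement, $\Rev{X}$ for its \emph{reverse}, and $\Back{X}=\Comp{\Rev{X}}$ for its \emph{backtrack}.
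A \emph{palindrome} satisfies $X=\Rev{X}$.
The \emph{boundary word} $W$ of $P$ records a clockwise walk around $P$, and $n=|W|$.

\textbf{Position, arc, and turn.}
The vertices of $P$ are numbered clockwise by integer \emph{positions}, with $i$ and $i+n$ naming the same vertex.
Every tile inherits this numbering from $P$.
An \emph{arc} is an interval $[a,b]$ of positions, and it spells a word $W[a,b]$ of length $b-a$.
We often use one symbol for an arc and its word.
Arcs that differ by a multiple of $n$ are \emph{lifts} of each other and are usually identified.

The \emph{turn} at a vertex is $+1$ if it is convex and $-1$ if it is reflex.
The turns of $P$ sum to $6$.
The \emph{turning} of an arc is the sum of the turns at its interior vertices.
Mirror-image interior vertices of a palindrome have opposite turns, so a palindrome has turning $0$.

\textbf{Period and run.}
A \emph{run} of period $p<n$ is a maximal arc with least period $p$ and length at least $2p$.
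We use the following consequences of the theorem of Fine and Wilf~\cite{FW}.
A subarc of length at least $2p$ of such a run has least period $p$.
A word of length $p$ occurs in the run at positions from only one residue class modulo $p$.
Distinct runs of periods $p$ and $q$ share fewer than $p+q$ edges, and fewer than $p$ if $p=q$.
An arc is \emph{deep} in a run of period $p$ if it lies in the run at distance more than $p$ from both ends.

\textbf{Junction, contact, and corona.}
A \emph{junction} of a tiling is a vertex where three tiles meet.
It is \emph{pure} if they are all parallel and \emph{mixed} otherwise.
The junctions on a tile are its \emph{corners}, all of which are convex.
The corners cut its boundary into \emph{contacts}, each shared with one neighbor.
This factorization of $W$ is the \emph{corona} of the tile.
A contact occupies an arc on each of its two tiles, and these arcs are \emph{mates}.

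\textbf{Match.}
A \emph{match} is a pair of arcs with convex ends, one spelling the reverse or the backtrack of the other.
Mates form a match.
Corresponding interior vertices of a match have opposite turns, so a match cannot be extended past its ends.
It is therefore determined by its kind (reverse or backtrack) and any one pair of corresponding edges.

\textbf{Factorization.}
A \emph{translation factorization} $W=ABC\Back{A}\Back{B}\Back{C}$ gives a tiling by translates~\cite{BN}.
A \emph{half-turn factorization} $W=ABC\Back{A}DE$, with $B,C,D,E$ palindromes, gives a half-turn tiling in which each tile has at most six neighbors~\cite{Schattschneider}.

\textbf{Boundary criterion.}
A \emph{boundary criterion} is a finite system of conditions on word variables and integer variables.
Expressions are built from word variables by concatenation, reversal, backtracking, and powers whose exponents are integer variables.
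Each condition equates two expressions, says that an expression is a cyclic shift of $W$, or is a linear equation in the integer variables.
A polyhex \emph{satisfies} the criterion if there is a solution whose words are factors of $W$.
The criterion is \emph{sound} if every polyhex satisfying it has a half-turn tiling.
The two factorizations above are examples.

\section{Proof Overview}

Our main result is the following.

\begin{theorem}
\label{thm:main}
There is an algorithm that, given the boundary word of a polyomino with $n$ edges, decides in $O(n)$ time whether the polyomino has a half-turn tiling.
\end{theorem}

We first pass to polyhexes, where four tiles never meet at a point.
Let $K\subset\Z^2$ be the set of cells of the polyomino.
Given a half-turn tiling, choose a translate of $\Z^2$ that avoids all tile boundaries.
The tiles partition it into translates of $K$ and $-K$, and conversely such a partition of $\Z^2$ gives a tiling.

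Now map $\Z^2$ linearly onto the cell centers of the hexagonal grid, so that adjacent squares become adjacent hexagons.
Both $K$ and its complement stay connected, so $K$ becomes a polyhex.
This polyhex has a half-turn tiling, or a tiling by translates, exactly when the polyomino does.
Its boundary word is obtained by renaming letters and inserting at most one letter between each consecutive pair, depending only on that pair.

For polyhexes without a translation factorization, the proof has four steps.
\begin{itemize}
\item A polyhex with a half-turn tiling has one in which every tile has at most $d$ neighbors, for an absolute constant $d$ (Sections~\ref{sec:contacts} and~\ref{sec:neighbors}).
\item In a limit of such tilings there are only finitely many coronas, apart from sliding along periodic stretches of the boundary (Section~\ref{sec:normal}).
\item The equations satisfied by these coronas form a sound criterion (Section~\ref{sec:criteria}).
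\item By compactness, finitely many criteria suffice (Section~\ref{sec:algorithm}).
\end{itemize}

The first step is the one specific to half-turns.
It rests on a length that strictly decreases along any walk through pure junctions, and on certain factors of $W$ occurring only once.

Several ideas come from elsewhere.
The study of three mutually adjacent translates goes back to Beauquier and Nivat~\cite{BN}, and sliding along fault lines is the exceptional case in Kenyon's rigidity theorem~\cite{Kenyon}.
Passing to a limit to extract a finite system of equations is standard in the study of equations over free groups~\cite{Guba,Sela}.
The conversion of such equations into glued polygons is due to Culler~\cite{Culler}.

\section{Contacts and Junctions}
\label{sec:contacts}

In this section and the next, $P$ is a polyhex with no translation factorization, and a half-turn tiling of $P$ is fixed.

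\subsection{Contacts}

\begin{lemma}
\label{lem:single}
Two tiles share at most one contact.
\end{lemma}

\begin{proof}
Otherwise their union surrounds a third tile, which lies in the interior of their convex hull.
In each direction, all tiles have the same width.
So the difference of the support functions of the two tiles is an odd function of the direction, and it vanishes for some direction.
In this direction both tiles lie in one closed slab exactly as wide as a tile.
The third tile lies in the interior of the slab, a contradiction.
\end{proof}

\begin{lemma}
\label{lem:arcs}
A contact between opposite tiles occupies the same arc on both and is a palindrome.
A contact between parallel tiles occupies disjoint arcs $X$ and $\Back{X}$.
\end{lemma}

\begin{proof}
The half-turn exchanging two opposite tiles preserves positions, and by Lemma~\ref{lem:single} it maps their contact to itself.
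This proves the first claim.

For parallel tiles, the two arcs are backtracks of each other and are exchanged by a reflection $i\mapsto\sigma-i$ of the circle of positions.
If they met, one of them would contain a fixed point of this reflection.
Then some letter of $W$ would equal its own complement or be followed by it.
\end{proof}

We call the two kinds of contact \emph{palindromic} and \emph{parallel}.

\begin{definition}
Removing the two arcs of a parallel contact from the boundary of $P$ leaves two arcs, the \emph{sides} of the contact.
A side $[a,b]$ \emph{belongs} to the end of the contact at which position $a$ of one tile meets position $b$ of the other.
The \emph{weight} of a side is its length plus the length of the contact.
\end{definition}

\begin{lemma}
\label{lem:turning}
Every side has turning $1$.
\end{lemma}

\begin{proof}
Let the tiles be $T$ and $T+u$.
Their union is a disk by Lemma~\ref{lem:single}.
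The two supporting lines of $T$ parallel to $u$ also support the union.
Choose vertices $q$ and $q'$ of $T$, one on each line.
The contact avoids both lines, since its ends are reflex vertices of the union.
The boundary of the union visits $q$, $q+u$, $q'+u$, $q'$ in this cyclic order.
So the stretch between $q$ and $q+u$ contains one end of the contact, and the stretch between $q'$ and $q'+u$ contains the other.

Cut the first stretch at the end of the contact and regard its two parts as arcs of $P$.
They join at the position of $q$, and neither contains the position of $q'$.
Together they therefore form the side belonging to that end.
Between two points on a common supporting line, a simple closed curve turns by a total of $0$, measured from the direction of the line at both points.
The reflex vertex contributes $-1$, so the side has turning $1$.
The other side is symmetric.
\end{proof}

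\begin{lemma}
\label{lem:unique}
\begin{enumerate}
\item If $[a,b]$ is a side, then $W[a-1,b+1]$ occurs only once in the circular word $W$.
\item No side and no palindromic contact is deep in a run.
\item Two palindromic contacts with the same center are the same arc.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T$ and $T'$ be the tiles of the contact, with position $a$ of $T$ meeting position $b$ of $T'$.
Suppose the word also occurs at $[a'-1,b'+1]$.
The arcs $[a,b]$ and $[a',b']$ have the same displacement, so position $a'$ of $T$ meets position $b'$ of $T'$.
The letters on either side show that a contact between $T$ and $T'$ ends there, at $a'$ on $T$.
By Lemma~\ref{lem:single}, $a'\equiv a \pmod n$.

A side deep in a run of period $p$ would occur again at distance $p$.
If a palindromic contact $[a,b]$ were deep in the run, then $[a+p,b+p]$ on one tile would coincide with $[a-p,b-p]$ on the other, contradicting Lemma~\ref{lem:single}.

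Finally, both ends of a contact are convex, so they cannot be mirror-image interior vertices of a longer palindrome.
\end{proof}

\begin{lemma}
\label{lem:injective}
The mates of two different parallel contacts of one tile have no edge in common.
\end{lemma}

\begin{proof}
Let the tile be $T$ and the neighbors be $T+u$ and $T+v$, where $u\neq v$ by Lemma~\ref{lem:single}.
Suppose the mates share an edge, and let $z$ be the cell just outside that edge of $T$.
Then $z+u$ and $z+v$ are cells of $T$.
So $z+u+v$ is a cell of both neighbors.
\end{proof}

\subsection{Junctions}

\begin{lemma}
\label{lem:mixed}
A mixed junction is an end of exactly one parallel contact.
The side belonging to it is the union of the two palindromic contacts at the junction.
\end{lemma}

\begin{proof}
One tile is opposite to the other two.
Let its contacts at the junction be $[a,z]$ and $[z,b]$.
By Lemma~\ref{lem:arcs}, the other two tiles have their corners there at $a$ and $b$.
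Their common contact ends at $a$ on the first and starts at $b$ on the second.
\end{proof}

\begin{lemma}
\label{lem:pure}
Each pure junction gives a factorization
\[
W=A\,B\,R_1\,C\,\Back{A}\,R_2\,\Back{B}\,\Back{C}\,R_3
\]
with $R_1,R_2,R_3$ nonempty.
Here $AB$, $C\Back{A}$, and $\Back{B}\Back{C}$ are the pairs of contacts at the junction on its three tiles.
\end{lemma}

\begin{proof}
Number the tiles so that the sides belonging to the junction are $[z_1,z_2]$, $[z_2,z_3]$, $[z_3,z_1]$, where $z_i$ is the corner of tile $i$.
By Lemma~\ref{lem:turning}, these sides and the three corners turn by $6$ in total.
So the sides go around the boundary exactly once.
Each side begins with one mate of a contact of the remaining tile and ends with the other.
By Lemma~\ref{lem:injective} these two mates share no edge, so both lie in the side, in order.
This gives the factorization.

Suppose some $R_i$ is empty, say $R_2$, and let $y$ be the position between $\Back{A}$ and $\Back{B}$.
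Translate tiles $1$ and $3$ together so that tile $3$ lands on tile $2$, and call the image of tile $1$ tile $1'$.
At position $y$ of tile $2$, the three tiles $2$, $1$, and $1'$ each occupy one cell.
So tiles $1$ and $1'$ share an edge, which is the edge before $A$ on tile $1$ and the edge after $B$ on tile $1'$.
The pair $(1,1')$ is a translate of the pair $(3,2)$, whose only contact is $\Back{C},C$.
Hence $R_3$ and $R_1$ are empty, and $W$ has a translation factorization, a contradiction.
\end{proof}

For a parallel contact $X$ of a tile, let $X^*$ be the lift of its mate that lies between $X$ and $X+n$.
We record what Lemma~\ref{lem:pure} says about consecutive contacts.

\begin{lemma}
\label{lem:order}
Let $X,Y$ be consecutive parallel contacts of a tile, in clockwise order.
Then $X^*$ precedes $Y^*$, with at least one edge between them.
The arc from the start of $X^*$ to the end of $Y^*$ is a side.
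\end{lemma}

\section{Bounding the Number of Neighbors}
\label{sec:neighbors}

\begin{definition}
A side is \emph{final} if the other side of its contact belongs to a mixed junction.
\end{definition}

\begin{lemma}
\label{lem:final}
Every edge of a side $s$ lies in a final side whose weight is at most that of $s$.
\end{lemma}

\begin{proof}
Use induction on the weight.
If $s$ is not final, then the end of the contact to which $s$ does not belong is pure.
In the notation of Lemma~\ref{lem:pure}, we may take the contact to be $C$, so that $s=R_3ABR_1$.
The side $BR_1C$ of $A$ and the side $\Back{C}R_3A$ of $B$ together cover $s$.
Their weights are smaller than that of $s$ by $|R_3|$ and $|R_1|$, respectively.
\end{proof}

\begin{lemma}
\label{lem:disjoint}
There is an absolute constant $k_0$ such that every family of pairwise edge-disjoint sides has at most $k_0$ members.
\end{lemma}

\begin{proof}
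Suppose the family is very large.
We will find a second occurrence of a word containing a side and its two adjacent edges, contrary to Lemma~\ref{lem:unique}.

\textbf{Separating the scales.}
Color each triple $a<b<c$ of starting points of the sides according to whether $c-b\geq b-a$.
By Ramsey's theorem there is a long monochromatic sequence.
The distances of its points from one of its two extreme points at least double at each step.
Take that extreme point as position $0$.
If necessary, reverse the numbering of positions, which does not affect the argument below.

Some side of the family lies between any two consecutive points of the sequence.
So there are arcs $[l_i,r_i]$ for $1\leq i\leq 21$, with $l_1\geq1$, $100r_i\leq l_{i+1}$, and $100r_{21}\leq n$, each containing a side $s_i$ and its two adjacent edges.

\textbf{Discarding long contacts.}
Let $i<i'<j$, and suppose the contacts of $s_i=[a,b]$ and $s_{i'}=[a',b']$ both have length at least $2r_j$.
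Put $\delta=(a'+b')-(a+b)$, so $0<\delta<r_j$.
The first contact pairs $[l_j,r_j]$ with the same arc that the second pairs with $[l_j+\delta,r_j+\delta]$.
So $W[l_j,r_j]$ occurs twice, which is impossible.

Merge the $21$ arcs in consecutive triples to form arcs $[L_k,R_k]$ for $1\leq k\leq7$.
Then $100R_k\leq L_{k+1}$, and $[L_k,R_k]$ contains a side whose contact is shorter than $2R_k$.
That side has weight less than $3R_k$.
By Lemma~\ref{lem:final}, one of its edges lies in a final side of weight less than $3R_k$.
Let $[a_k,b_k]$ be this final side together with both arcs of its contact.
It is shorter than $6R_k$, so
\[
-6R_k<a_k<R_k \qquad\text{and}\qquad L_k<b_k<7R_k .
\]
By Lemma~\ref{lem:mixed}, the rest of the boundary consists of two palindromic contacts $[b_k,y_k]$ and $[y_k,a_k+n]$.

\textbf{The first palindromes.}
Suppose that $k,k'<j$ are distinct and $2R_j\leq y_k\leq y_{k'}$.
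The palindrome $[b_k,y_k]$ contains $[L_j,R_j]$ and reflects it into $[R_j,y_k]$, which lies in the palindrome $[b_{k'},y_{k'}]$.
Since $b_k\neq b_{k'}$, these palindromes have different centers by Lemma~\ref{lem:unique}.
Reflecting again gives a second occurrence of $W[L_j,R_j]$, which is impossible.
Taking $j=3$ and $j=6$, we find $k\in\{1,2\}$ and $k'\in\{4,5\}$ with
\[
y_k<2R_3<L_4<y_{k'}<2R_6 .
\]

\textbf{The second palindromes.}
The contacts $[y_k,a_k+n]$ and $[y_{k'},a_{k'}+n]$ are different, so their centers differ.
Thus $\delta=(y_{k'}+a_{k'})-(y_k+a_k)$ satisfies $0<|\delta|<3R_6$.
Both palindromes contain $[L_7,R_7]$ and $[L_7+\delta,R_7+\delta]$.
Composing their reflections shows that these two arcs spell the same word, a contradiction.
\end{proof}

\begin{theorem}
\label{thm:neighbors}
There is an absolute constant $d\geq6$ with the following property.
If a polyhex has a half-turn tiling but no translation factorization, then it has a half-turn tiling in which every tile has at most $d$ contacts.
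\end{theorem}

\begin{proof}
If both ends of some parallel contact are mixed, then Lemma~\ref{lem:mixed} gives a half-turn factorization, and we use its tiling.
Otherwise we show that the given tiling will do.

Fix a tile $T$, and call a corner of $T$ \emph{palindromic} if both contacts of $T$ there are palindromic.
Among any three consecutive corners, one is palindromic or pure.
Otherwise the contacts would alternate in kind, and one would be parallel with two mixed ends.

\textbf{Palindromic corners.}
The two contacts at such a corner form a side.
Taking alternate corners and applying Lemma~\ref{lem:disjoint} shows that there are at most $2k_0+1$ of them.

\textbf{Pure corners.}
Cut the boundary of $T$ into stretches at the palindromic corners, or at any one corner if there are none.
We claim that the arcs $X^*$, for the parallel contacts $X$ of one stretch, appear in the same order as these contacts.
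For consecutive contacts this is Lemma~\ref{lem:order}.

The remaining case is that parallel contacts $X$ and $Y$ are separated by one palindromic contact $[a,b]$.
On the neighbor across $[a,b]$, both adjacent contacts $[a',a]$ and $[b,b']$ are then palindromic.
Three palindromes and their corners turn by at most $3$, so they do not make up the whole boundary, and $b'<a'+n$.
By Lemma~\ref{lem:mixed}, $X^*$ starts at $b'$ and $Y^*$ ends at $a'+n$.
They share no edge by Lemma~\ref{lem:injective}, so $X^*$ precedes $Y^*$.

All these mates lie in an interval of length $2n$.
By Lemma~\ref{lem:order}, alternate pure corners of the stretch give edge-disjoint sides in this interval.
At most $k_0$ of these sides lie in each half, and at most one crosses the middle.
So each stretch has at most $4k_0+2$ pure corners.
\end{proof}

\section{Normal Forms of Coronas}
\label{sec:normal}

\subsection{Accessible numbers and limit tilings}

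We first describe the numbers that the algorithm will try.

\begin{definition}
Let $Z_0=\{0,1,n\}$.
Obtain $Z_{t+1}$ by adding to $Z_t$ the following numbers, for all $a,b,c\in Z_t$ for which they are defined:
\begin{enumerate}
\item[(i)] $a+b$, $a-b$, $\lfloor a/b\rfloor$, and $a\bmod b$;
\item[(ii)] the least period of $W[a,b]$, and the ends of the run of that period containing $[a,b]$ if $[a,b]$ spans at least two periods;
\item[(iii)] the first positions at or after $c$ where the reverse and the backtrack of $W[a,b]$ occur;
\item[(iv)] the largest $\ell\leq n$ such that $W[a,a+\ell]$ is the reverse of $W[b-\ell,b]$, and likewise for the backtrack.
\end{enumerate}
In (ii) and (iii) we require $0<b-a\leq n$.
A number is \emph{accessible} if it lies in $Z_t$ for some finite $t$.
\end{definition}

For fixed $t$, the set $Z_t$ has $O(1)$ elements of magnitude $O(n)$.
It can be computed in $O(n)$ time by linear-time pattern matching~\cite{KMP}.

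For the rest of this section and the next, fix a sequence of polyhexes without translation factorizations, each with a tiling as in Theorem~\ref{thm:neighbors}.
Take their ultraproduct along a nonprincipal ultrafilter (see~\cite{Goldblatt}).
This gives a \emph{limit polyhex} and a \emph{limit tiling}.
The boundary word $W$ now has hyperinteger length $n$, and all earlier results hold for it by \L o\'s's theorem.

The word ``finite'' keeps its ordinary meaning.
We write $a\lesssim b$ if $a\leq\kappa b$ for a finite $\kappa$, and $a\ll b$ if $b\lesssim a$ fails.
If a word has infinitely many occurrences in an arc of length $\lesssim\mu$, then two of them are at distance $\ll\mu$.

\subsection{Sliding contacts}

Tiles can slide along runs, so there may be infinitely many coronas.
We remove this freedom by a normal form.

Suppose some contacts have been designated \emph{sliding}, each at least three times as long as its least period.
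On each of its tiles, a sliding contact of least period $p$ lies in a run of period $p$.
It spells $x^ky$, where $|x|=p$ and $y$ is a proper prefix of $x$.
We call $k$ its \emph{exponent}, which is the same on both tiles.
A \emph{group} consists of all sliding contacts of one tile that lie in one run and have its period.

A contact lying between two members of a group is at distance at least $3p$ from the ends of their run.
If it belongs to another group, then the run of that group has a smaller period and is shorter than $2p$.
So that run is deep in the first, and its whole group lies between the same two members.
We call such a group \emph{nested}, and all other groups \emph{outer}.

\begin{definition}
The \emph{normal form} of a corona is obtained by reducing the exponent of each member of each group to $3$, except for the last member, which receives the surplus.
The normal form also records the groups.
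\end{definition}

This only moves corners within a run by multiples of its period.
So the normal form is again a factorization of $W$ at convex vertices, and contacts that are not sliding keep their words.
The groups can be treated in any order, since a nested group moves together with its run.

\begin{lemma}
\label{lem:normal}
Sliding contacts can be designated in the limit tiling so that there are only finitely many normal forms, all with accessible corners.
\end{lemma}

\begin{proof}
We examine the contacts in stages, from long to short.
Coronas are kept in normal form for the contacts designated so far.
There is a threshold $\lambda$, and each contact of each tile is \emph{open}, \emph{loose}, or \emph{fixed}, subject to these invariants:
\begin{itemize}
\item A contact is open exactly when it is not sliding and is shorter than $\lambda$.
\item The fixed contacts occupy finitely many arcs in all, and every sliding contact is fixed.
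\item Each loose contact is assigned a run containing it, called a \emph{loose run} of its tile. There are finitely many loose runs in all.
\item Between stages, loose runs have periods $\ll\lambda$, and sliding contacts have least periods $\gtrsim\lambda$.
\end{itemize}
The \emph{gaps} of a tile are the maximal arcs not covered by its fixed contacts or its loose runs.
There are finitely many gaps in all.
They are covered by open contacts, so they have length at most $d\lambda$.
The \emph{size} of a tile is the largest of the lengths of its gaps and the periods of its loose runs, or $0$ if there are none.
Initially $\lambda=n+1$, all contacts are open, and each tile has the single gap $[0,n]$.

\textbf{Lowering the threshold.}
Suppose that $\mu<\lambda$, all gaps have length $\lesssim\mu$, and all loose runs have period at most $\mu/(100d)$.
We show how to lower the threshold to $\mu$.

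Divide each gap into \emph{blocks} of length $\lceil\mu/(15d)\rceil$, ignoring a remainder.
There are finitely many blocks, and any subarc of a gap with length at least $\mu/(5d)$ contains one.
Let $X$ be an open contact of length at least $\mu$.
Its mate is also open, and the two form a match.
The ends of gaps, fixed contacts, and loose runs on the two tiles cut $X$ into at most $5d$ pieces.
So some piece $Y$ has length at least $\mu/(5d)$, and $Y$ and its image in the mate each lie in a gap or a loose run.

We either confine $X$ to a finite set of arcs, or choose runs $I$ and $J$ of a common period $p$ from a finite set.
In the second case the match will pair at least $2p$ edges of $I$, on the tile of $X$, with edges of $J$.
\begin{itemize}
\item If $Y$ and its image both lie in loose runs, take these runs.
\item If only one of them lies in a loose run, the other contains a block with the same least period. Take the loose run and the run of this block.
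\item Otherwise $Y$ contains a block, whose reverse or backtrack occurs in a gap. If there are finitely many such occurrences, they determine finitely many matches, and we make $X$ fixed. If not, the block has least period $p\ll\mu$. Let $I$ be its run and $J$ the run of its image. There are finitely many choices of $J$, because these runs are as long as a block, meet a gap, and overlap each other in fewer than $p$ edges.
\end{itemize}
If $X$ lies in $I$, make it loose with run $I$.
Otherwise $X$ passes an end of $I$, where the period breaks.
The match then pairs this end with an end of $J$.
That leaves finitely many matches, and we make $X$ fixed.

Every new loose run has the period of an old one or a period $\ll\mu$.
A tile whose gaps are all shorter than $\mu/(5d)$ gets no new loose run.

\textbf{One stage.}
Let $S$ be the largest size of a tile, and stop if $S=0$.
Call a tile \emph{active} if its size is $\gtrsim S$, and let $s$ be the least size of an active tile.
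A stage has three steps.

\emph{Step 1.}
If $\lambda>100dS$, lower the threshold to $100dS$.
This creates no loose run.
Now $\lambda\lesssim S$, and every loose run has period at most $\lambda/(100d)$.

\emph{Step 2.}
For each period $p\gtrsim S$ of a loose run, designate as sliding all contacts of least period $p$ that are not open.
They have length at least $\lambda\geq3p$, since earlier sliding contacts have larger least periods.
Pass to normal forms and make these contacts fixed.
We must check that they now occupy finitely many arcs.

The runs $I$ and $J$ containing such a contact and its mate come from a finite set.
Since a match cannot be extended, each end of the contact is an end of $I$ or is paired with an end of $J$.
So these ends lie in finitely many residue classes modulo $p$.
Only open contacts separate consecutive members of a group, so their distance is $\lesssim p$.
Between an end of $I$ and the nearest member there are open contacts and part of at most one other contact.
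That contact is fixed, or else it lies in a different loose run, which overlaps $I$ in $\lesssim p$ edges.
So the first and last corners of the group are within distance $\lesssim p$ of a finite set.
In the normal form, all members but the last are shorter than $4p$.
Hence there are finitely many possibilities for all the corners.

\emph{Step 3.}
The remaining loose runs have periods $\ll S$, and all gaps have length $\lesssim S$.
If $\lambda>\lceil s/d\rceil$, lower the threshold to $\lceil s/d\rceil$.
The invariants now hold again, and all sizes are $\lesssim S$.

\textbf{Progress.}
Define the \emph{rank} of a tile as twice its number of open contacts plus its number of loose contacts.
The rank is at most $2d$ and never increases.
An active tile has a loose run of period $\gtrsim S$ or an open contact of length at least $s/d$, so its rank drops.

An inactive tile gets no new loose run and loses none.
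Step 2 at most translates some of its gaps: the moved corners are at least $3p$ from the ends of their run, which its loose runs overlap in fewer than $2p$ edges.
So the size of an inactive tile does not grow, and it is unchanged if the rank is unchanged.

\textbf{Termination.}
Suppose there are infinitely many stages, with largest sizes $S_0\gtrsim S_1\gtrsim\cdots$.
Call a size \emph{negligible} if it is $\ll S_t$ for every $t$.
A tile of negligible size is never active, so its size stays negligible.
We show by downward induction on $r$ that, from some stage on, all tiles of rank at least $r$ have negligible size.
This is vacuous for $r>2d$.

Consider a stage at which it holds for $r+1$.
The tiles of rank $r$ at this stage have finitely many sizes.
At some later stage $t$, each of these sizes is negligible or is $\gtrsim S_t$.
A tile with a size of the second kind that still has rank $r$ at stage $t$ has kept its size.
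It is therefore active, and its rank drops.
This completes the induction.
The case $r=0$ is absurd, as $S_t$ is not negligible.

So the process stops.
Then all contacts are fixed, and there are finitely many normal forms.

\textbf{Accessibility.}
Each finite set constructed above consists of accessible numbers or arcs with accessible ends.
Sizes, thresholds, and blocks come from operation (i), and runs of blocks from (ii).
A finite set of occurrences is listed by repeating (iii).
A finite set of runs containing occurrences is listed in the same way, using (ii) to skip each run once it is found.
A match through an accessible pair of edges has accessible ends by (iv).
The residues in Step 2 are found by (iii).
Finally, a number with an accessible residue modulo $p$, within distance $\lesssim p$ of an accessible number, is accessible by (i).
\end{proof}

\subsection{Faults}

\begin{definition}
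Form a graph whose vertices are the groups and whose edges are the sliding contacts.
A \emph{fault} is a connected component of this graph.
It is \emph{symmetric} if the words $x$ of its contacts are products of two palindromes, possibly empty.
\end{definition}

A word $x$ is such a product exactly when $\Rev{x}$ is a cyclic shift of $x$.
This property is preserved by shifts, reversal, and backtracking, so it holds for all contacts of a fault or for none.
A fault containing a palindromic contact is symmetric.

\begin{lemma}
\label{lem:faults}
There is a finite bound on the number of contacts in a fault that is not symmetric.
\end{lemma}

\begin{proof}
Groups have at most $d$ members, so it suffices to bound the length $m$ of a path in such a fault.
Let its groups lie in runs $I_0,\dots,I_m$, with the contact $e_i$ joining groups $i-1$ and $i$.
All positions here refer to actual coronas rather than normal forms.
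We ignore the first two and last two groups.

The contacts $e_i$ are parallel.
The contacts between $e_i$ and $e_{i+1}$ in $I_i$ are deep in $I_i$, so they are parallel too, by Lemma~\ref{lem:unique}.

At each end of $e_i$, one of $I_{i-1}$ and $I_i$ must stop.
But $I_{i-1}$ continues past one end toward $e_{i-1}$, and $I_i$ continues past one end toward $e_{i+1}$.
So these are different ends, and each run stops at the end where the other continues.
Thus $e_i$ and $e_{i+1}$ occupy the two ends of $I_i$, and the direction from $e_i$ to $e_{i+1}$ alternates with $i$.
Say it is clockwise for even $i$.

Choose lifts of the runs so that, for each $e_i$, its arc in the odd-numbered run is $X^*$, where $X$ is its arc in the even-numbered run.
By Lemma~\ref{lem:order}, the mates of the contacts from $e_i$ to $e_{i+1}$ appear in order, with edges between them.
Hence the odd-numbered runs move weakly forward and the even-numbered runs move weakly backward.
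In particular, all of them lie in an interval of length $\lesssim n$.

If $I_{i-1}=I_{i+1}$, then this run contains all those mates, so it is strictly longer than $I_i$.
This cannot happen for two consecutive values of $i$.
So the number of distinct lifted runs on the path tends to infinity with $m$.

On the other hand, normalization does not move the first corner of an outer group.
So by Lemma~\ref{lem:normal} there are finitely many runs of outer groups, with finitely many lifts meeting our interval.
The run of any other group is deep in one of these lifts.
Suppose two runs on the path with indices of the same parity were deep in the same lift.
By monotonicity, some $I_{i-1}$ and $I_{i+1}$ would both be deep in it.
Lemma~\ref{lem:order} would then give a side deep in a run, contrary to Lemma~\ref{lem:unique}.
So the number of distinct lifted runs has a finite bound independent of the path, and so does $m$.
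\end{proof}

\section{From Normal Forms to Criteria}
\label{sec:criteria}

We now turn the normal forms into a boundary criterion $\Gamma$.
It has a word variable for each arc of a normal form that is not sliding, and variables $x,y,k$ for each sliding arc $x^ky$.
Its conditions are all statements of the following forms that hold in the limit polyhex.
\begin{enumerate}
\item The product of the arcs of a normal form is a cyclic shift of $W$.
\item $X'=\Back{X}$ or $X'=\Rev{X}$, for arcs $X,X'$ that are not sliding.
\item $y'=\Back{y}$ and $x'y'=\Back{xy}$, or the same with reverses, for sliding arcs $x^ky$ and $(x')^{k'}y'$.
\item $xyZ=yZx'$, where $x^ky$ and $(x')^{k'}y'$ are consecutive members of a group and $Z$ is the product of the arcs between them.
\item $x=QQ'$, $Q=\Rev{Q}$, and $Q'=\Rev{Q'}$, where $Q,Q'$ are new variables for each $x$ that is a product of two palindromes.
\end{enumerate}
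The homogeneous integer linear relations among the finitely many exponents $k$ form a finitely generated abelian group.
We add a finite set of generators to $\Gamma$.
The limit polyhex satisfies $\Gamma$, with accessible exponents and with words spelled by arcs having accessible ends.

To prove that $\Gamma$ is sound, we use patches with short boundary.

\begin{lemma}
\label{lem:patch}
For each real $\varepsilon>0$, the limit tiling has a finite nonempty set $\Omega$ of tiles with at most $\varepsilon|\Omega|$ contacts to tiles outside $\Omega$.
\end{lemma}

\begin{proof}
Lipton and Tarjan~\cite{LT} proved that for each $\delta>0$ there is an $M$ with the following property.
In any finite planar graph, one can delete at most a $\delta$ fraction of the vertices so that every remaining component has at most $M$ vertices.

In any tiling of our sequence, apply this to the adjacency graph of the tiles meeting a large square.
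If the square is large enough, at most a $\delta$ fraction of these tiles have a neighbor that misses the square.
Some component therefore has at most $2d\delta/(1-\delta)$ outside contacts per tile.
Choose $\delta$ so that this is at most $\varepsilon$.
The bound $M$ does not depend on the tiling, so the statement passes to the limit.
\end{proof}

\begin{theorem}
\label{thm:sound}
The criterion $\Gamma$ is sound.
\end{theorem}

\begin{proof}
Let $P'$ be an ordinary polyhex satisfying $\Gamma$, with boundary word $W'$, and fix a solution.
From now on the variables denote their values in this solution.
We regard words as elements of the free group of rank $3$ in which complementary letters are inverses, so that $\Back{X}=X^{-1}$.
Take $\Omega$ from Lemma~\ref{lem:patch} and let $N=|\Omega|$.
Implied constants may depend on $\Gamma$, $P'$, and the solution, but not on $\varepsilon$.

\textbf{Choosing exponents.}
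The \emph{demand} of a group is the sum of the values of its exponent variables.
We assign an integer, possibly negative, to each sliding contact of a tile in $\Omega$, so that the integers of each group in $\Omega$ sum to its demand.

Every fault is bipartite.
Indeed, one period of a run, traversed clockwise on its tile, has a nonzero displacement in the plane, and adjacent groups have opposite displacements.
For a finite fault in the limit tiling, the exponents summed over either class of groups give the sum over all its contacts.
This is a linear relation among the exponents of the normal forms, so the two classes have equal total demand.
The assignment can then be made along a spanning tree, using $0$ on all other contacts.

For faults that are not symmetric we use this assignment, whose values are $O(1)$ by Lemma~\ref{lem:faults}.
For a symmetric fault, consider each component of the subgraph formed by its groups in $\Omega$.
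If the component is the whole fault, proceed as above.
Otherwise some contact leads from it out of $\Omega$.
Solve along a spanning tree toward that contact, which is subject to no other demand.

\textbf{Labeling the patch.}
Label each contact of each tile in $\Omega$ by the value of its word variable, or by $x^jy$ if it is sliding and was assigned $j$.
Complement the labels on tiles that are half-turns of the limit polyhex.
By conditions 2 and 3, the two labels of a contact inside $\Omega$ are inverse to each other.

By condition 4, the product $x^jyZ(x')^{j'}y'$ depends only on $j+j'$.
Apply this to the groups of a tile, from the innermost outward.
By condition 1, the labels around each tile multiply to a conjugate of $W'$ or of $\Comp{W'}$.

\textbf{Building a surface.}
Take the union of the tiles of $\Omega$ and remove a small open disk from each tile.
The labels define a map from this surface to a wedge of three circles.
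Take also a second copy of the surface, with the same orientation and with all labels complemented.
Together the two have Euler characteristic at least $-2N-2\varepsilon N$.

Each contact leaving $\Omega$ has a label of length $O(1)$, apart from a factor $x^j$ or $\Comp{x}^j$ on a symmetric fault.
In that case condition 5 gives
\[
\Comp{x}=Q^{-1}(Q')^{-1}=Q^{-1}x^{-1}Q .
\]
So after a homotopy, one copy has a boundary interval reading $x^j$ and the other has one reading $x^{-j}$.
The rest of these two labels has length $O(1)$.
Glue the two intervals, for each such contact.

We obtain a compact oriented surface $\Sigma$ with $\chi(\Sigma)\geq-2N-3\varepsilon N$.
After another homotopy, $2N$ of its boundary circles read $W'$ or $\Comp{W'}$.
The others read cyclically reduced words of total length $O(\varepsilon N)$.

\textbf{Pairing the letters.}
Following Culler~\cite{Culler}, make the map transverse to the midpoints of the three circles.
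Their preimages include disjoint arcs that pair each boundary letter with a complementary letter.
Let $E$ be the number of pairs.
The pairing arranges the $2E$ corners between consecutive letters into cycles, say $V$ of them.

A neighborhood of the pairing arcs and of the boundary circles they meet has Euler characteristic $-E$.
It is separated from the rest of $\Sigma$ by $V$ circles, and every component of the rest has one of them on its boundary.
So $\chi(\Sigma)\leq V-E$.

Give each corner the interior angle determined by its two letters, between $60^\circ$ and $300^\circ$.
Paired letters have opposite directions, so the angles of a cycle $v$ sum to $m_v\cdot360^\circ$ for an integer $m_v\geq1$.
The exterior angles sum to $360^\circ$ on each of the $2N$ circles reading $W'$ or $\Comp{W'}$, and to $O(\varepsilon N)$ on the others together.
Hence $\sum_v m_v=E-2N+O(\varepsilon N)$, and
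\[
\sum_v(m_v-1)\leq-\chi(\Sigma)-2N+O(\varepsilon N)=O(\varepsilon N).
\]
A cycle $v$ has at most $6m_v$ corners.
So only $O(\varepsilon N)$ corners lie in cycles that have $m_v>1$ or involve one of the other boundary circles.

\textbf{Extracting a tiling.}
Regard the $2N$ circles as copies of $P'$ and $-P'$, glued along paired edges by translations.
For all but $O(\varepsilon N)$ copies, every edge is glued to another such edge, and every vertex has total angle $360^\circ$.
Each copy has $|W'|$ edges.
So for any $r$, a small enough $\varepsilon$ leaves a copy that is more than $r$ gluings away from every exceptional copy.

By K\"onig's lemma, there is a connected gluing of copies with no exceptions at all.
It is a complete flat surface without boundary, so its universal cover is the Euclidean plane.
The copies lift to a half-turn tiling of $P'$.
\end{proof}

\section{Algorithm}
\label{sec:algorithm}

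Say that a polyhex satisfies a criterion \emph{at depth $t$} if there is a solution whose integers lie in $Z_t$ and whose words are spelled by arcs with ends in $Z_t$.
We also require all words and powers in the solution to have length at most $n$.

\begin{theorem}
\label{thm:finite}
There are finitely many sound boundary criteria and an integer $t$ with the following property.
Every polyhex that has a half-turn tiling either has a translation factorization or satisfies one of these criteria at depth $t$.
\end{theorem}

\begin{proof}
There are countably many pairs consisting of a sound criterion and a depth.
List them, and suppose that no initial segment of the list suffices.
For each $i$, choose a polyhex $P_i$ that has a half-turn tiling, has no translation factorization, and fails the first $i$ pairs.

By Theorem~\ref{thm:neighbors}, Sections~\ref{sec:normal} and~\ref{sec:criteria} apply to this sequence.
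They give a sound criterion that the limit polyhex satisfies at some finite depth.
By \L o\'s's theorem, infinitely many $P_i$ satisfy it at that depth.
This pair is on the list, a contradiction.
So an initial segment suffices, and we let $t$ be its largest depth.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run Winslow's $O(n)$-time algorithm~\cite{Winslow}, and accept if the polyomino tiles by translations.
Otherwise its polyhex has no translation factorization.
Compute the boundary word of the polyhex and the set $Z_t$, in $O(n)$ time.

Each criterion of Theorem~\ref{thm:finite} has $O(1)$ candidate solutions at depth $t$.
Check each candidate in $O(n)$ time, using pattern matching for the cyclic shifts.
Accept if any of them is a solution, and reject otherwise.
The answer is correct by soundness and Theorem~\ref{thm:finite}.
\end{proof}

\section{Conclusion}

Allowing half-turns leaves the tiling problem for one polyomino decidable, and in the same linear time as for translations alone.
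We do not know what the criteria of Theorem~\ref{thm:finite} are.
The question of Langerman and Winslow~\cite{LW} suggests the shortest possible list.

\begin{openproblem}
Does every polyhex with a half-turn tiling have a translation factorization or a half-turn factorization?
\end{openproblem}

By Lemma~\ref{lem:mixed}, every parallel contact in a tiling by a counterexample would have a pure end.
A weaker statement would already give an explicit, though slow, algorithm: search in parallel for a periodic tiling and for a region that cannot be covered.

\begin{openproblem}
Does every polyomino with a half-turn tiling have a periodic one?
\end{openproblem}

Our bound on the number of neighbors uses two features of half-turn tilings.
All tiles have the same width in each direction, and every contact that is not between translates is a palindrome.
Quarter-turns and reflections destroy both, and the general question remains.

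\begin{openproblem}
Is it decidable whether a simply connected polyomino tiles the plane when all isometries are allowed?
\end{openproblem}

\end{document}
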